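# Asymptotic expansions for local probabilities of randomly stopped sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_N=X_1+\dots+X_N$ be a randomly stopped sum of iid integer valued random variables. When $X_1$ and $N$ obey power laws, we approximate $\mathbf P(S_N=t)$ by one explicit contour integral, which yields asymptotic expansions with any number of terms. This answers a question of Bloznelis. The approximation holds for all exponents, and it requires neither a condition on the left tail nor an analytic continuation of the generating functions. For non-negative summands and non-integer exponents, the exponent of the remainder is shown to be best possible. We also obtain expansions for lognormal and Weibull type tails and for renewal sequences with infinite mean.

**Keywords:** randomly stopped sum, local probabilities, asymptotic expansion, power law, singularity analysis, renewal sequence.

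## 1 Introduction

Let $X,X_1,X_2,\dots$ be iid integer valued random variables and put $S_n=X_1+\dots+X_n$. Stopping $\{S_n\}$ at an independent time $N\ge0$ produces the random sum $S_N$. We write $p(t)=\mathbf P(X=t)$, $q(n)=\mathbf P(N=n)$ and $\mu=\mathbf EX$. Bloznelis [5] found the leading term of $\mathbf P(S_N=t)$, as $t\to+\infty$, for regularly varying $p$ and $q$ in several ranges of the exponents. One of his results reads

$$\mathbf P(S_N=t)\sim(\mathbf EN)\,p(t)+\mu^{-1}q(\lfloor t/\mu\rfloor).\tag{1}$$

He asked for an expansion with $k=2,3,\dots$ terms. The present paper provides it.

Such an expansion needs higher order information on $p$ and $q$. We assume that for $t,n=1,2,\dots$

$$p(t)=p_*(t)+r(t),\qquad p_*(t)=\int_0^1e^{-\xi t}\rho(\xi)\,d\xi,\qquad r(t)=O(t^{-A}),\tag{2}$$

$$q(n)=q_*(n)+\delta(n),\qquad q_*(n)=\int_0^1e^{-un}\sigma(u)\,du,\qquad \delta(n)=O(n^{-B}).\tag{3}$$

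Here $\rho,\sigma$ are integrable real functions such that, as $\xi,u\downarrow0$,

$$\rho(\xi)=\xi^{\alpha-1+o(1)},\qquad|\sigma(u)|\le u^{\gamma-1+o(1)},\qquad1<\alpha<A,\quad1<\gamma\le B.\tag{4}$$

The identity $\Gamma(\nu)t^{-\nu}=\int_0^\infty e^{-\xi t}\xi^{\nu-1}d\xi$ can be differentiated in $\nu$. Hence these conditions cover all $p$ and $q$ that are finite sums of terms $ct^{-\nu}\ln^kt$, up to errors of orders $A$ and $B$. The errors may be arbitrarily irregular.

The following functions replace $\mathbf Ee^{sX}$ and $\mathbf Ez^N$:

$$\Phi(s)=\mathbf Ee^{sX}\mathbb I_{\{X\le0\}}+\int_0^1\frac{\rho(\xi)\,d\xi}{e^{\xi-s}-1}+\sum_{0\le k<A-1}\frac{s^k}{k!}\sum_{x\ge1}x^kr(x),\tag{5}$$

$$Q(z)=\int_0^1\frac{z\,\sigma(u)\,du}{e^u-z}+\sum_{0\le k<B-1}(z-1)^k\sum_{n\ge1}\binom nk\delta(n).\tag{6}$$

They involve $r$ and $\delta$ only through finitely many moments. To describe the remainder we put

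$$h(t)=\mathbf E\min\{1,X^2/t^2\}+t^{-1}\bigl|\mathbf EX\mathbb I_{\{|X|\le t\}}\bigr|,\qquad H(t)=\mathbf P\bigl(\sup\nolimits_nS_n\ge t\bigr).$$

We set $\beta=1$ if $\alpha>2$ and $\mu\ne0$ (the value $\mu=-\infty$ is allowed). Otherwise we set $\beta=\min\{\alpha-1,2\}$.

**Theorem 1.** *Assume that (2)–(4) hold. For every sufficiently small $\lambda_0>0$ and every $\varepsilon>0$,*

$$\mathbf P(S_N=t)=\frac1\pi\operatorname{Im}\int_0^{(1+i)\lambda_0}e^{-st}\,Q(\Phi(s))\,ds+O\bigl(t^\varepsilon R(t)\bigr),\tag{7}$$

*where the integral is taken along a segment and*

$$R(t)=t^{-A+\beta(2-\gamma)^+}+t^{-1}h(t)^{B-1}H(t).$$

Nothing is assumed about the left tail of $X$, and the boundary values $\alpha=2$, $\alpha=3$, $\gamma=2$ are included. If $\mathbf P(X<-t)\le t^{1-\alpha+o(1)}$, then $h(t)=t^{-\beta+o(1)}$. In that case the second term of $R(t)$ is at most $t^{-1-\beta(B-1)+o(1)}$. If, in addition, $\alpha>2$ and $\mu<0$, it is at most $t^{2-\alpha-B+o(1)}$, by Theorem 5(ii) below.

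The integral in (7) can be evaluated term by term. For complex $c$ and $\nu>-1$, a term $cs^\nu$ in the expansion of $Q(\Phi(s))$ at $s=0$ contributes

$$\pi^{-1}(\operatorname{Im}c)\,\Gamma(\nu+1)\,t^{-\nu-1},\tag{8}$$

up to an exponentially small error. A remainder $O(|s|^\nu)$ contributes $O(t^{-\nu-1})$. Terms with integer powers of $\ln s$ are handled by differentiating in $\nu$.

Our next result makes this explicit for non-negative summands. Suppose that

$$p(t)=\sum_ja_jt^{-\alpha_j}+O(t^{-A}),\qquad q(n)=\sum_jb_jn^{-\gamma_j}+O(n^{-B}).\tag{9}$$

The sums are finite, $a_1,b_1>0$, and the exponents $1<\alpha=\alpha_1<\alpha_2<\dots<A$ and $1<\gamma=\gamma_1<\gamma_2<\dots<B$ are not integers ($A$ and $B$ themselves may be). Put $m_0=1$ and, for $1\le k<A-1$,

$$m_k=\sum_ja_j\zeta(\alpha_j-k)+\sum_{x\ge1}x^k\Bigl(p(x)-\sum_ja_jx^{-\alpha_j}\Bigr).$$

This number equals $\mathbf EX^k$ when the moment is finite. Define $l_k$, $0\le k<B-1$, from $q$ in the same way. Let

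$$\varphi(w)=\sum_ja_j\Gamma(1-\alpha_j)w^{\alpha_j-1}+\sum_{k<A-1}m_k\frac{(-w)^k}{k!},$$

$$\chi(w)=\sum_jb_j\Gamma(1-\gamma_j)w^{\gamma_j-1}+\sum_{k<B-1}l_k\frac{(-w)^k}{k!}.$$

**Theorem 2.** *Assume that $X\ge0$ and (9) holds. Let $\sum_\nu c_\nu w^\nu$ be the expansion of $\chi(-\ln\varphi(w))$ in increasing powers of $w$. Put $\nu_*=\min\{A-1-\beta(2-\gamma)^+,\ \beta(B-1)\}$. For every $\varepsilon>0$,*

$$\mathbf P(S_N=t)=\sum_{\nu<\nu_*}\frac{c_\nu}{\Gamma(-\nu)}\,t^{-1-\nu}+O(t^{-1-\nu_*+\varepsilon}).\tag{10}$$

*No approximation that depends only on the exponents and on $a_j,b_j,m_k,l_k$ has, for all such laws, an error $O(t^{-1-\nu})$ with $\nu>\nu_*$.*

We give three examples. In each of them the sums (9) consist of single terms $at^{-\alpha}$ and $bn^{-\gamma}$, and $V=\mathbf{Var}X$.

(a) Let $X\ge0$, $\alpha,\gamma>4$, $A=\alpha+2$ and $B=\gamma+2$. Up to $O(t^{-\min\{\alpha,\gamma\}-2+\varepsilon})$, the probability $\mathbf P(S_N=t)$ equals

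$$at^{-\alpha}\Bigl(\mathbf EN+\frac{\alpha\mu\,\mathbf E[N(N-1)]}{t}\Bigr)+b\mu^{\gamma-1}t^{-\gamma}\Bigl(1+\frac{\gamma(\gamma-1)V}{2\mu t}\Bigr).$$

(b) Let $X\ge0$, $\alpha,\gamma<2$, $A=\alpha+1$ and $B=\gamma+1$. Put $d=-a\Gamma(-\beta)$ and $\omega=\beta(\gamma-1)$. Up to $O(t^{-1-\omega-\min\{\beta,2-2\beta\}+\varepsilon})$, the probability equals

$$\frac{b\,\Gamma(1-\gamma)d^{\gamma-1}}{\Gamma(-\omega)}\,t^{-1-\omega}+al_1t^{-\alpha}-\frac{b\,\Gamma(2-\gamma)m_1d^{\gamma-2}}{\Gamma(\beta-1-\omega)}\,t^{\beta-2-\omega}.$$

The first term corresponds to [5, Theorem 1(iv)], although the power of $a$ printed there differs from our $a^{\gamma-1}$. The second term shows that the single big jump contribution survives when $\mathbf EN=\infty$, with $l_1$ in place of $\mathbf EN$.

(c) Let $\mu=0$, $\alpha>5$, $\gamma>2$, $A=\alpha+2$ and $B=\gamma+1$. Let all moments of $X^-$ be finite. Up to $O(t^{-\min\{\alpha+2,\,2\gamma+1\}+\varepsilon})$, the probability equals

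$$a(\mathbf EN)t^{-\alpha}+b\,\frac{\Gamma(2\gamma-1)}{\Gamma(\gamma)}\Bigl(\frac V2\Bigr)^{\gamma-1}t^{1-2\gamma}\Bigl(1+\frac{(\gamma-1)(2\gamma-1)\mathbf EX^3}{3Vt}\Bigr).$$

The method is not confined to power laws. In Theorem 3 we drop (4). All moments of $X$ and $N$ are now finite, and the error is relative.

**Theorem 3.** *Let $0<\tau<1$, $m>0$, and let $K\ge2(m+1)/(1-\tau)$ be an integer. Assume that $X\ge0$, $\mathbf EN>0$, and $p(t)\ge e^{-t^\tau}$ for large $t$. Let $\rho,\sigma\in C^\infty(\mathbb R)$ vanish outside $[0,1]$ and be non-decreasing near $0$. Assume that*

$$p(t)=p_*(t)\bigl(1+O(t^{-K})\bigr),\qquad q(n)=q_*(n)\bigl(1+O(n^{-K})\bigr).$$

*Put $\kappa(\lambda)=\sum_{k=1}^K\kappa_k\lambda^k/k!$, where $\kappa_k$ are the cumulants of $X$. For sufficiently small $\lambda_0>0$,*

$$\mathbf P(S_N=t)=\biggl(\sum_{k=0}^K\frac{(-1)^k}{k!}\mathbf E\bigl[NS_{N-1}^k\bigr]\,p_*^{(k)}(t)+\int_0^{\lambda_0}e^{-\lambda t}\sigma(\kappa(\lambda))\,d\lambda\biggr)\bigl(1+O(t^{-m})\bigr).\tag{11}$$

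Lognormal and Weibull type sequences satisfy these conditions, in any combination; see Section 4. The sum in (11) is equivalent to $(\mathbf EN)p(t)$. If $q(n)\ge e^{-n^b}$ for some $b<1/2$ and all large $n$, then the integral is equivalent to $\mu^{-1}q(\lfloor t/\mu\rfloor)$, and (1) follows. For lighter $q$ the higher cumulants enter the leading term, and (11) accounts for them. For tail probabilities this square root threshold is known from [1].

The proof of Theorem 1 modifies $p$ beyond $t^{1-\varepsilon}$, and $q$ beyond a matching level, so that the Fourier inversion integral can be moved into the right half-plane. This is possible because $(\Phi(s)-1)/s$ has a positive imaginary part in a sector. For processes with completely monotone jumps this positivity is the basis of [15] and [18]. We use it with arbitrary negative jumps.

To the best of our knowledge these results are new. Leading terms are studied in [5], in [6] for weighted renewal functions, and in [8] for tail probabilities. They are applied to Gibbs partitions in [19], and the boundary exponent $\alpha=2$ is the subject of [2]. Earlier expansions assume that one of the two variables is light tailed. Hilberdink [12] treats positive summands with $\mathbf Ee^{c\sqrt X}<\infty$. Tail expansions for light tailed $N$ are obtained in [3] and [4], and the sum in (11) is a local version of them. When both generating functions continue analytically to an indented disc, (10) is the singularity analysis of Flajolet and Odlyzko [10], see also [11, Chapter VI]. Under (9), however, the unit circle may be a natural boundary. Under (2) the series $\mathbf Ez^X$ may converge only on that circle.

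Two questions remain. Can the factor $t^\varepsilon$ be removed from (7)? Because of it we need $A>\alpha$, so Theorem 1 does not contain the first order results of [5] for general slowly varying factors. Also, what is the optimal remainder when the left tail is heavier than the right one?

**Application to renewal theory.** The same proof works for the weights $q\equiv1$.

**Theorem 4.** *Assume that $p$ satisfies (2) and (4) with $\alpha=1+\beta<2$. For sufficiently small $\lambda_0>0$ and every $\varepsilon>0$,*

$$\sum_{n\ge0}\mathbf P(S_n=t)=\frac1\pi\operatorname{Im}\int_0^{(1+i)\lambda_0}\frac{e^{-st}\,ds}{1-\Phi(s)}+O(t^{2\beta-A+\varepsilon}).$$

*In particular, if $X\ge0$ and $p(t)=at^{-1-\beta}+O(t^{-2-\beta})$, then, with $d=-a\Gamma(-\beta)$,*

$$\sum_{n\ge0}\mathbf P(S_n=t)=\sum_{0\le k<1/(1-\beta)}\frac{(-m_1)^k\,t^{-(k+1)(1-\beta)}}{d^{k+1}\,\Gamma(\beta-k(1-\beta))}+O(t^{\beta-2+\varepsilon}).$$

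The leading term is the strong renewal theorem, see [7]. Expansions in powers of $t^{\beta-1}$ appear in [16] and [20], and the case of a finite mean is treated in [9]. Theorem 4 reaches any prescribed order when $A$ is large. It holds for every $\beta\in(0,1)$ and every left tail.

Section 2 contains the proofs. Section 3 states the known results that we use. Section 4 verifies the conditions of Theorem 3 for two families of laws.

## 2 Proofs

**Notation and auxiliary lemmas.** Positive constants $c,C$ never depend on $t,n,L,s$. They may depend on $\eta>0$, which denotes an arbitrarily small number. We write

$$s=\lambda+i\theta,\qquad\Sigma=\{s\ne0:0\le\lambda\le\theta\},\qquad\psi=\Phi-1,\qquad\beta_0=\min\{\alpha-1,2\}.$$

In Lemmas 1–4 we assume (2) and (4). They give $p(t)=t^{-\alpha+o(1)}$ and $\mathbf P(X>t)=t^{1-\alpha+o(1)}$, and hence $h(t)\ge t^{-\beta+o(1)}$. We repeatedly use Taylor's inequality

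$$\Bigl|e^z-\sum_{k<A-1}\frac{z^k}{k!}\Bigr|\le C|z|^{A-1-\eta},\qquad\operatorname{Re}z\le2.\tag{12}$$

It shows that $\Phi(i\theta)=\mathbf Ee^{i\theta X}+O(|\theta|^{A-1-\eta})$.

**Lemma 1.** *As $s\to0$ in $\Sigma$ we have $|\psi(s)|\ge|s|^{\beta_0+o(1)}$. On the ray $\lambda=\theta$ we have $|\psi(s)|\ge|s|^{\beta+o(1)}$. For all small $s\in\Sigma$ and all $u\ge0$,*

$$|e^u-\Phi(s)|\ge\tfrac14\bigl(u+|\psi(s)|\bigr).\tag{13}$$

*Proof of Lemma 1.* Split $\psi=\psi_-+\psi_+$, where $\psi_-(s)=\mathbf E(e^{sX}-1)\mathbb I_{\{X<0\}}$. For $\lambda>0$,

$$\operatorname{Im}\frac{\psi_-(s)}s=\int_0^\infty\sin(\theta y)\,e^{-\lambda y}\,\mathbf P(X<-y)\,dy\ge0,$$

because the sine is integrated against a non-increasing function. By continuity $\operatorname{Im}(\psi_-(s)/s)\ge0$ for $\lambda=0$ as well.

Choose $\xi_0$ such that $\rho>0$ on $(0,\xi_0)$. Since $(e^z-1)^{-1}-z^{-1}$ is analytic for $|z|<2\pi$,

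$$\frac{\psi_+(s)}s=\int_0^{\xi_0}\frac{\rho(\xi)\,d\xi}{\xi(\xi-s)}+g(s),\tag{14}$$

where $g$ is analytic near $0$ and real on the real axis. Therefore

$$\operatorname{Im}\frac{\psi_+(s)}s=\theta\bigl(J(s)+g'(0)+o(1)\bigr),\qquad J(s)=\int_0^{\xi_0}\frac{\rho(\xi)\,d\xi}{\xi|\xi-s|^2}.$$

In $\Sigma$ we have $|\xi-s|\ge\xi/\sqrt2$, so $J(s)\to J(0)\in(0,\infty]$.

If $J(0)=\infty$, then $\alpha\le3$. Integration over $[|s|,2|s|]$ gives $J(s)\ge|s|^{\alpha-3+o(1)}$.

If $J(0)<\infty$, then $\alpha\ge3$ and $A>3$. Computing the limit along the imaginary axis, we find $J(0)+g'(0)=\frac12\mathbf E(X^+)^2>0$.

Since $\theta\ge|s|/\sqrt2$, in both cases

$$|s|\operatorname{Im}\bigl(\psi(s)/s\bigr)\ge|s|^{\beta_0+o(1)}.$$

This proves the first claim. For $y\ge0$ it also gives $\operatorname{Im}((\psi-y)/s)\ge y\theta/|s|^2$, and so $|\psi-y|\ge y/\sqrt2$. Hence $|\psi|+y\le|\psi-y|+2y\le4|\psi-y|$. Taking $y=e^u-1$ we obtain (13).

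It remains to consider the ray when $\alpha>2$ and $\mu\ne0$. By (14), $\psi_+(s)/s$ has a finite limit in $\Sigma$, and the imaginary axis identifies it as $\mathbf EX^+$. If $\mu$ is finite, then $\psi(s)/s\to\mu$. If $\mu=-\infty$, then $|\psi_-(s)|/\lambda\ge\lambda^{-1}\mathbf E(1-e^{\lambda X})\mathbb I_{\{X<0\}}\to\infty$. In both cases $|\psi(s)|\ge c|s|$ on the ray. $\square$

**Lemma 2.** *For each large integer $L$ there is a real sequence $r_L$ such that $r_L(x)=0$ for $x\le L$, $r_L(x)=r(x)$ for $x>2L$, $|r_L(x)|\le Cx^{-A}$ for $x>L$, and*

$$\sum_xx^kr_L(x)=0,\qquad0\le k<A-1.$$

*Proof of Lemma 2.* For $L<x\le2L$ put $r_L(x)=L^{-A}\sum_{j<A-1}c_j(x/L)^j$. The moment conditions become a linear system for the $c_j$, with matrix $L^{-1}\sum_{L<x\le2L}(x/L)^{j+k}$. This matrix tends to the positive definite matrix $\int_1^2y^{j+k}dy$. The right-hand sides $-L^{A-1}\sum_{x>2L}(x/L)^kr(x)$ are bounded. Hence the $c_j$ exist and are bounded. $\square$

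Put $p_v=p-vr_L$ for $0\le v\le1$. Since $A>\alpha$, for large $L$ these are probability mass functions satisfying $p/2\le p_v\le2p$. Moreover, $p_1(x)=p_*(x)$ for $x>2L$.

Define $\Phi_L$ by (5), with the last term replaced by $\sum_{x=1}^{2L}(r-r_L)(x)e^{sx}$. Then $\Phi_L(i\theta)$ is the characteristic function of $p_1$. We have $\Phi_L=T+W$, where

$$T(s)=\sum_{x\le2L}p_1(x)e^{sx},\qquad W(s)=\int_0^1\frac{e^{2L(s-\xi)}\rho(\xi)}{e^{\xi-s}-1}\,d\xi.$$

Let $\Omega_L=\{s\in\Sigma:\lambda\le1/L,\ \theta\le\pi\}$.

**Lemma 3.** *For large $L$, $s\in\Omega_L$ and $0\le u\le1$ we have*

$$|\Phi_L(s)-\Phi(s)|\le C|s|^{A-1-\eta},\tag{15}$$

$$|e^u-\Phi_L(s)|\ge c\,(u+|s|^{\beta_0+\eta}),\tag{16}$$

$$|W(s)|\le C\,\mathbf P(X>L),\qquad|\Phi_L(s)|\le1+Ch(L).\tag{17}$$

*Furthermore, $|T(s)-1|\le Ch(L)$ whenever $\lambda\ge0$ and $|s|\le2/L$.*

*Proof of Lemma 3.* The sequence $r-r_L$ is $O(x^{-A})$ and has the same moments of orders $k<A-1$ as $r$. On its support $\lambda x\le2$. So (15) follows from (12).

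Since $A-1>\beta_0$, Lemma 1 and (15) give $|\Phi_L-\Phi|\le|\psi|/8$ for $|s|\le s_1$, where $s_1$ is small and independent of $L$. For such $s$, (16) follows from (13). For $|s|\ge s_1$ we have $\Phi_L(s)-\mathbf Ee^{i\theta X}\to0$ uniformly as $L\to\infty$. Also $|\mathbf Ee^{i\theta X}|\le1-c$ there, because $p(x)>0$ for all large $x$. This completes the proof of (16).

In $\Omega_L$ we have $|e^{\xi-s}-1|\ge c|\xi-s|\ge c\xi$. Hence

$$|W(s)|\le C\int_0^1e^{-2L\xi}\,\frac{|\rho(\xi)|}{\xi}\,d\xi\le C\,\mathbf P(X>L).$$

For $\lambda\ge0$ and $|s|\le2/L$ we use $e^{sx}=1+sx+O(x^2/L^2)$ when $|x|\le L$. The other terms of $T(s)$ are $O(p(x))$. This gives $|T(s)-1|\le Ch(L)$. Finally, $|T(s)|\le T(\lambda)$ in $\Omega_L$, and (17) follows. $\square$

**Lemma 4.** *As $t\to+\infty$,*

$$\sum_{n\ge1}\frac{\mathbf P(S_n=t)}n\le t^{-1+o(1)}H(t),\qquad H(t)\ge\frac{t^{1-\alpha+o(1)}}{h(t)}.$$

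*Proof of Lemma 4.* Put $\bar S_n=\max_{0\le k\le n}S_k$. We start from a cyclic shift identity of the type introduced by Kac [13]:

$$\frac tn\,\mathbf P(S_n=t)=\mathbf E(S_n-\bar S_{n-1})^+\mathbb I_{\{S_n=t\}}.\tag{18}$$

To prove it, extend $X_1,\dots,X_n$ periodically to all integer indices, and extend the partial sums accordingly. On $\{S_n=t\}$ the variables $Z_k=\sup_{j\le k}S_j$ satisfy

$$Z_n-Z_0=t,\qquad Z_k-Z_{k-1}=\Bigl(S_k-\max_{k-n\le j<k}S_j\Bigr)^+.$$

By cyclic symmetry the $n$ increments have equal expectations on this event. This is (18).

Now condition on $X_1,\dots,X_{n-1}$ with $\bar S_{n-1}<t$, and put $y=t-S_{n-1}\ge1$. Then $t-\bar S_{n-1}\le\min\{t,y\}$. Since $p(y)\le Cy^{\eta-1}\mathbf P(X\ge y)$, we have $\min\{t,y\}\,p(y)\le Ct^\eta\,\mathbf P(X\ge y)$. So the right side of (18) is at most $Ct^\eta\,\mathbf P(\bar S_{n-1}<t\le S_n)$. Summation over $n$ gives the first bound.

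By Theorem 5(i), $\mathbf P(\max_{k\le n}|S_k|<t)\ge1/2$ for $0\le n\le c/h(t)$. The events $\{\max_{k\le n}|S_k|<t,\ X_{n+1}>2t\}$ are disjoint, and each implies $\sup_kS_k\ge t$. This gives the second bound. $\square$

**Proofs of main results.**

*Proof of Theorem 1.* Fix a small $\varepsilon>0$ and put

$$L=\lfloor t^{1-\varepsilon}\rfloor,\qquad M=\lceil1/h(L)\rceil.$$

We write $f\lesssim g$ if $f=O(t^{C\varepsilon}g)$ with $C$ independent of $\varepsilon$. It suffices to bound the error in (7) by $\lesssim R(t)$. Denote the two terms of $R(t)$ by $R_1$ and $R_2$. By Theorem 5(i) and the bound $h\le2$,

$$h(t)\lesssim M^{-1}\lesssim h(t),\qquad Mh(L)\le3,\qquad M\le t^{\beta+o(1)}.$$

*Step 1: truncation of $\delta$.* Put $\tilde q(n)=q_*(n)+\delta(n)\mathbb I_{\{n\le M\}}$. Note that $|\tilde q(n)|\le Cn^{-\gamma+\eta}$. By Lemma 4, replacing $q$ with $\tilde q$ in $\sum_{n\ge1}q(n)p^{*n}(t)$ causes an error of at most

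$$CM^{1-B}\sum_{n\ge1}\mathbf P(S_n=t)/n\lesssim R_2.$$

*Step 2: truncation of $r$.* We next replace $p$ with $p_1$. Since

$$p^{*n}-p_1^{*n}=n\int_0^1r_L*p_v^{*(n-1)}\,dv,$$

it suffices to show, uniformly in $v$, that

$$\sum_{n\ge1}n^{1-\gamma+\eta}\,\bigl|r_L*p_v^{*(n-1)}(t)\bigr|\lesssim R_1.\tag{19}$$

For $n\le t^\beta$ we use $|r_L*p_v^{*(n-1)}|\le CL^{-A}$. These terms contribute $\lesssim R_1$. For $n>t^\beta$ there are two cases.

Suppose that $\beta=\beta_0$. Let $f_v$ be the characteristic function of $p_v$. Using $p_v\ge p/2$ and $p(x)=x^{-\alpha+o(1)}$, we obtain for $|\theta|\le\pi$

$$1-|f_v(\theta)|^2\ge\frac14\sum_{x,y}p(x)p(y)\bigl(1-\cos\theta(x-y)\bigr)\ge c|\theta|^{\beta_0+\eta}.\tag{20}$$

By (12) and Lemma 2, the Fourier transform of $r_L$ is at most $C|\theta|^{A-1-\eta}$ in absolute value. Fourier inversion gives $|r_L*p_v^{*(n-1)}(t)|\le n^{-A/\beta+o(1)}$. Since $A>\beta(2-\gamma)$, the sum over $n>t^\beta$ converges and is $\lesssim t^{\beta(2-\gamma)-A}\le R_1$.

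Suppose that $\alpha>2$ and $\mu\ne0$, so that $\beta=1$. Recall that $p_v=p$ on $(-\infty,L]$ and $p_v\le2p$. If $\mu>0$, then for large $L$ all the laws $p_v$ stochastically dominate one fixed law with positive mean. If $\mu<0$, they are all dominated by one fixed law with negative mean. In either case the probability that the $p_v$-walk never returns to $0$ is bounded away from zero. Therefore

$$\sum_{n\ge0}p_v^{*n}(y)\le\sum_{n\ge0}p_v^{*n}(0)\le C\qquad\text{for all }y.$$

The terms of (19) with $n>t$ thus contribute at most $Ct^{1-\gamma+\eta}\sum_x|r_L(x)|\lesssim t^{2-\gamma-A}\le R_1$. This proves (19).

*Step 3: moving the contour.* Let $Q_*$ be the integral in (6), and put

$$D(z)=\sum_{1\le n\le M}\delta(n)z^n,\qquad\tilde Q=Q_*+D,\qquad U(t)=\sum_{n\ge1}\tilde q(n)\,p_1^{*n}(t).$$

By Fourier inversion,

$$U(t)=\frac1\pi\operatorname{Im}\int_0^{i\pi}e^{-st}\,\tilde Q(\Phi_L(s))\,ds.\tag{21}$$

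By (16), $Q_*(\Phi_L(s))$ is continuous on $\Omega_L$, analytic in its interior, and bounded by $C\int_0^1|\sigma(u)|u^{-1}du<\infty$. By (17), $|\Phi_L(s)|^M\le C$, so $D(\Phi_L(s))$ is bounded as well.

Cauchy's theorem allows us to integrate along the other three sides of $\Omega_L$. On the side $\theta=\pi$ both the integrand and $ds$ are real, so this side contributes nothing. The side $\lambda=1/L$ contributes $O(e^{-t/L})$. With $\mathcal C_L$ denoting the segment from $0$ to $(1+i)/L$, we obtain

$$U(t)=\frac1\pi\operatorname{Im}\int_{\mathcal C_L}e^{-st}\,\tilde Q(\Phi_L(s))\,ds+O(e^{-t/L}).$$

*Step 4: from $\Phi_L$ to $\Phi$.* Let $s\in\mathcal C_L$, and let $z$ lie on the segment joining $\Phi(s)$ and $\Phi_L(s)$. By (13) and (15), $|e^u-z|\ge\frac18(u+|\psi(s)|)$. Lemma 1 then gives

$$|Q_*'(z)|\le C\int_0^1\frac{|\sigma(u)|\,du}{(u+|\psi(s)|)^2}\le C\lambda^{-\beta(2-\gamma)^+-\eta}.$$

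By Lemma 3, $|z-1|\le Ch(L)$. Hence $|D'(z)|\le C\sum_{n\le M}n^{1-\gamma}\le Ct^{\beta(2-\gamma)^++\eta}$. In view of (15), replacing $\Phi_L$ with $\Phi$ causes an error of at most

$$C\int_0^\infty e^{-\lambda t}\lambda^{A-1-\eta}\bigl(\lambda^{-\beta(2-\gamma)^+-\eta}+t^{\beta(2-\gamma)^++\eta}\bigr)\,d\lambda\lesssim R_1.$$

*Step 5: from $\tilde Q$ to $Q$.* The difference $\Delta=\tilde Q-Q$ is a real polynomial:

$$\Delta(z)=\sum_{n\le M}\delta(n)\sum_{k\ge B-1}\binom nk(z-1)^k-\sum_{k<B-1}(z-1)^k\sum_{n>M}\binom nk\delta(n).$$

On any disc $|z-1|\le C/M$, the first inner sum is $O((n/M)^{B-1})$. Hence $\Delta(z)=O(M^{1-B}\ln t)$ there. Cauchy's estimate gives $\Delta'(z)=O(M^{2-B}\ln t)$ on such discs.

For $s\in\mathcal C_L$, both $\Phi(s)$ and $T(s)$ lie in such a disc. By (15) and (17), $|\Phi(s)-T(s)|\lesssim t^{1-\alpha}$. So Lemma 4 gives

$$\int_{\mathcal C_L}|e^{-st}|\,\bigl|\Delta(\Phi(s))-\Delta(T(s))\bigr|\,|ds|\lesssim t^{-\alpha}h(t)^{B-2}\lesssim R_2.$$

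The function $\Delta(T(s))$ is analytic for $\lambda>0$ and real on the positive axis. It is bounded on the triangle with vertices $0$, $1/L$ and $(1+i)/L$. Integrating along the other two sides of this triangle, we find

$$\operatorname{Im}\int_{\mathcal C_L}e^{-st}\Delta(T(s))\,ds=O(e^{-t/L}).$$

Thus $\tilde Q$ may be replaced with $Q$.

Finally, $Q(\Phi(s))$ is bounded on the segment from $0$ to $(1+i)\lambda_0$, by (13). Extending $\mathcal C_L$ to this segment adds $O(e^{-t/L})$. Since $t/L\ge t^\varepsilon$, all exponential errors are negligible, and (7) follows. $\square$

*Proof of Theorem 2.* Take $\rho(\xi)=\sum_ja_j\xi^{\alpha_j-1}/\Gamma(\alpha_j)$, and choose $\sigma$ likewise. Then $p_*(x)$ differs from $\sum_ja_jx^{-\alpha_j}$ by an exponentially small sequence, whose transform is analytic near $s=0$. By Theorem 5(iii), as $w\to0$ off the negative axis,

$$\Phi(-w)=\varphi(w)+O(|w|^{A-1}),\qquad Q(e^{-w})=\chi(w)-q(0)+O(|w|^{B-1}).$$

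On the ray of integration, $w=-s$ has argument $-3\pi/4$. There $-\ln\varphi(w)\sim cw^\beta$ with $c>0$ and $\beta\le1$. Moreover, $\chi'(y)=O(|y|^{-(2-\gamma)^+})$ as $y\to0$. Hence

$$Q(\Phi(s))=-q(0)+\sum_{\nu<\nu_*}c_\nu(-s)^\nu+O(|s|^{\nu_*}).$$

Since $(-s)^\nu=e^{-i\pi\nu}s^\nu$, formula (8) turns $(-s)^\nu$ into $t^{-1-\nu}/\Gamma(-\nu)$. Also $R(t)\le t^{-1-\nu_*+o(1)}$. This proves (10).

For the last statement, start from laws with $p(t)=at^{-\alpha}$ and $q(n)=bn^{-\gamma}$ for large arguments. Take a non-integer $A'>A$ and add $x^{-A'}$ to $p(x)$ for $x>x_0$. Restore the moments of orders $k<A'-1$ by a correction at finitely many fixed points of the support. For large $x_0$ this gives a probability law. Regarded as a law satisfying (9) with error $O(t^{-A})$, it has the same data as $p$.

On the other hand, (10) applies to both laws with arbitrarily large error exponents. The function $\varphi$ then gains the term $\Gamma(1-A')w^{A'-1}$ and terms of higher order. So $\chi(-\ln\varphi(w))$ changes by a series with leading term $c'w^\nu$, where $c'\ne0$ and $\nu=A'-1-\beta(2-\gamma)^+$. If $\nu$ is not an integer, the two probabilities differ by a quantity of exact order $t^{-1-\nu}$.

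Perturbing $q$ by $n^{-B'}$ in the same way gives $\nu=\beta(B'-1)$. It remains to let $A'\downarrow A$ and $B'\downarrow B$. $\square$

Examples (a) and (b) are instances of (10). Example (c) follows from (7) and (8). In that case $\ln\Phi(s)$ consists of real multiples of integer powers of $s$, the term $a\Gamma(1-\alpha)(-s)^{\alpha-1}$, and a remainder $O(|s|^{\alpha+1})$. Furthermore,

$$(-\ln\Phi(s))^{\gamma-1}=e^{-i\pi(\gamma-1)}\Bigl(\frac{Vs^2}2\Bigr)^{\gamma-1}\Bigl(1+(\gamma-1)\frac{\mathbf EX^3}{3V}s+O(|s|^2)\Bigr).$$

*Proof of Theorem 3.* Put $r=p-p_*$, $\delta=q-q_*$ and $L=\lfloor t^{(1-\tau)/2}\rfloor$. Then $tL^{-K}=O(t^{-m})$ and $e^{-t/L}=O(t^{-m}p(t))$.

Fix $x_0\ge1$ with $p(x_0)>0$. Define $p_1$ by replacing $p(x)$ with $p_*(x)$ for $x>L$ and adjusting the value at $x_0$ so that the total mass is one. Then $p_1=p\,(1+O(L^{-K}))$ and $p_1(0)=p(0)$. A sum equal to $t$ has at most $t$ non-zero terms. Therefore

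$$p_1^{*n}(t)=p^{*n}(t)\bigl(1+O(tL^{-K})\bigr)\qquad\text{uniformly in }n.$$

Define $\tilde q$, $\tilde Q$ and $U$ as in the proof of Theorem 1, with $M=L$. Since $\tilde q=q\,(1+O(L^{-K}))$, we have $\mathbf P(S_N=t)=U(t)(1+O(t^{-m}))$.

Formula (21) holds with

$$\Phi_L(s)=p(0)+\int_0^1\frac{\rho(\xi)\,d\xi}{e^{\xi-s}-1}+\sum_{x=1}^L(p_1-p_*)(x)e^{sx}.$$

We use boundary values from the upper half-plane. By Theorem 5(iv), $\Phi_L$ is smooth on the rectangle $\Pi=\{0\le\lambda\le1/L,\ 0\le\theta\le\pi\}$, and $\tilde Q$ is smooth on $\{|z|\le1+C/L,\ \operatorname{Im}z\ge0\}$. For real $\lambda$ and $x$ near $0$ and $1$, respectively,

$$\operatorname{Im}\Phi_L(\lambda)=\pi\rho(\lambda),\qquad\operatorname{Im}\tilde Q(x)=\pi\sigma(\ln x).$$

Since $r$ and $\delta$ decay faster than any power, the derivatives of each fixed order are bounded uniformly in $L$. The derivatives of $\Phi_L$ at $0$ are the moments of $X$, up to $O(L^{-K})$. The derivatives of $\tilde Q$ at $1$ are the factorial moments of $N$, with the same accuracy.

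In $\Pi$ we have $|\Phi_L(s)|\le|\Phi_L(i\theta)|+C/L\le1+C/L$. For $|s|\le s_1$, with $s_1$ small, $\operatorname{Re}\Phi_L'(s)\ge\mu/2$, and hence $\operatorname{Im}\Phi_L(s)\ge\pi\rho(\lambda)+\mu\theta/2$. For $|s|\ge s_1$ we have $|\Phi_L(s)|\le1-c$. Thus $\tilde Q(\Phi_L(s))$ is analytic inside $\Pi$, and continuous and uniformly bounded on $\Pi$. As in Step 3 above,

$$U(t)=\frac1\pi\int_0^{1/L}e^{-\lambda t}\operatorname{Im}\tilde Q(\Phi_L(\lambda))\,d\lambda+O(e^{-t/L}).$$

Write $\Phi_L(\lambda)=x(\lambda)+i\pi\rho(\lambda)$. Taylor's formula gives

$$\pi^{-1}\operatorname{Im}\tilde Q(\Phi_L(\lambda))=\sigma(\ln x(\lambda))+\rho(\lambda)\operatorname{Re}\tilde Q'(x(\lambda))+O(\rho(\lambda)^2).\tag{22}$$

For $0\le\lambda\le1/L$ we have $\rho(\lambda)=O(L^{-K})$ and

$$\ln x(\lambda)=\kappa(\lambda)+O(L^{-K}),\qquad\operatorname{Re}\tilde Q'(x(\lambda))=\sum_{k=0}^K\mathbf E\bigl[NS_{N-1}^k\bigr]\frac{\lambda^k}{k!}+O(L^{-K}).$$

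Also $\int_0^{1/L}e^{-\lambda t}\lambda^k\rho(\lambda)\,d\lambda=(-1)^kp_*^{(k)}(t)+O(e^{-t/L})$. Hence the last two terms of (22) produce the sum in (11), with an error $O(t^{-m}p(t))$. This sum is equivalent to $(\mathbf EN)p(t)$.

For the first term of (22), put $\omega=CL^{-K}$. Near $0$ we have $\kappa'\ge\mu/2$, and $\sigma$ is non-decreasing. Therefore

$$\sigma(\kappa(\lambda-\omega))\le\sigma(\ln x(\lambda))\le\sigma(\kappa(\lambda+\omega)).$$

Moreover, $\sigma(\kappa(\lambda))=0$ for small negative $\lambda$. After shifting the variable, we see that this term produces the integral in (11), up to a factor between $e^{-\omega t}$ and $e^{\omega t}$ and an error $O(e^{-t/L})$. Since $\omega t=O(t^{-m})$, (11) follows. $\square$

To obtain the assertion after Theorem 3, choose $1/2<b'<1-b$ and substitute $u=\kappa(\lambda)$. For $u\le t^{-b'}$ we have $t\lambda=tu/\mu+o(1)$ and $d\lambda/du\sim1/\mu$. Larger $u$ contribute $O(e^{-ct^{1-b'}})$, which is negligible. So the integral is equivalent to $\mu^{-1}q_*(t/\mu)$, and hence to $\mu^{-1}q(\lfloor t/\mu\rfloor)$.

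*Proof of Theorem 4.* We repeat the proof of Theorem 1 with $q\equiv1$, $\gamma=0$, $\delta=0$ and $Q_*(z)=z/(1-z)$. Steps 1 and 5 are not needed.

In Step 2 we have $\beta=\beta_0$, and the series converges because $A>1+\beta>2\beta$.

In Step 3, Fourier inversion is justified by (20), since $\beta<1$. By (16), $|Q_*(\Phi_L(s))|\le C|s|^{-\beta-\eta}$ in $\Omega_L$. So the singularity at $0$ is integrable and does not affect Cauchy's theorem. The side $\lambda=1/L$ contributes $O(Le^{-t/L})$.

In Step 4 we use $|Q_*'(z)|\le C\lambda^{-2\beta-\eta}$. Finally, $Q_*(z)=(1-z)^{-1}-1$, and the constant is negligible by (8). This proves the first formula.

In the special case, $1-\Phi(-w)=dw^\beta+m_1w+O(|w|^{1+\beta})$. Expanding the reciprocal and applying (8) gives the second formula. $\square$

## 3 Auxiliary results

Theorem 5 collects the known facts used above. Part (i) is due to Pruitt [17], and part (ii) to Kiefer and Wolfowitz [14]. For (iii) see [11, Section VI.8]. Part (iv) is the Sokhotski–Plemelj theorem for a smooth density.

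**Theorem 5.**

*(i) For $0<x\le y$ we have $h(y)\le2h(x)\le4(y/x)^2h(y)$. Furthermore, $\mathbf P(\max_{k\le n}|S_k|\ge x)\le Cnh(x)$.*

*(ii) If $-\infty<\mu<0$ and $\mathbf E(X^+)^{1+\nu}<\infty$ for some $\nu>0$, then $\mathbf E(\sup_{n\ge0}S_n)^\nu<\infty$.*

*(iii) For non-integer $\alpha>1$, the function $\sum_{x\ge1}x^{-\alpha}e^{-wx}$ continues analytically to $\{0<|w|<2\pi,\ |\arg w|<\pi\}$, where it equals*

$$\Gamma(1-\alpha)w^{\alpha-1}+\sum_{k\ge0}\zeta(\alpha-k)\frac{(-w)^k}{k!}.$$

*(iv) Let $f\in C^\infty(\mathbb R)$ be real with compact support. Then $\int f(\xi)(\xi-s)^{-1}d\xi$ extends from the open upper half-plane to a smooth function on its closure. On the real axis its imaginary part is $\pi f$.*

## 4 Appendix

We show that the Weibull type sequences $Ct^{-\alpha}e^{-ct^b}$, with $\alpha\ge0$ and $0<b<1$, and the lognormal sequences $Ct^{-1}e^{-c\ln^2(t/t_0)}$ have the form required in Theorem 3. It suffices to represent them, with relative error $O(t^{-K})$, as Laplace transforms of smooth functions that vanish on $(-\infty,0]$ and are non-decreasing near $0$. A smooth cut-off away from $0$ changes the transform by an exponentially small amount.

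Let $I^\nu$ denote fractional integration of order $\nu$, which multiplies the Laplace transform by $t^{-\nu}$. The function $e^{-ct^b}$ is the transform of a one-sided stable density $f$, which is smooth and unimodal. Hence $I^\alpha f$ has the required properties.

For the lognormal case we may rescale so that $t_0=1$. Put

$$g(t)=\exp\Bigl(-2c\int_0^1\ln(1+ty)\,\frac{dy}y\Bigr).$$

This is the Laplace transform of a self-decomposable law on $[0,\infty)$, being a limit of convolutions of gamma laws. Its characteristic function decays faster than any power, so it has a smooth density $f$. This density is unimodal by [21], and hence non-decreasing near $0$. For $t>1$,

$$\int_0^1\ln(1+ty)\,\frac{dy}y=\frac{\ln^2t}2+\frac{\pi^2}6+\sum_{j\ge1}\frac{(-t)^{-j}}{j^2}.$$

Consequently,

$$t^{-1}e^{-c\ln^2t}=Cg(t)\Bigl(t^{-1}+\sum_{j=2}^Kc_jt^{-j}\Bigr)\bigl(1+O(t^{-K})\bigr).$$

The main factor is a multiple of the transform of $If+\sum_{j=2}^Kc_jI^jf$. The derivative of this function is $f(\xi)(1+O(\xi))$, which is non-negative near $0$, as required.
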